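\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\be}{{\mathbf{e}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\fd}{{\mathfrak{d}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\jap}[1]{\langle#1\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
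\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}
\title[The Szeg\H{o} Condition in Any Dimension]{Bound States and the Szeg\H{o} Condition\\
for Jacobi Operators in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Jacobi operators on $\bbZ^\nu$ and $\bbZ_+^\nu$ with $a=1+c+\nabla\cdot d$ and
$b=e+\nabla\cdot f$. For $\nu=1$, Damanik, Hundertmark, and Simon proved the Szeg\H{o} condition
and a $\frac12$-power eigenvalue bound when $q=\abs{c}+\abs{e}+\abs{d}^2+\abs{f}^2$ is summable.
We prove both in every dimension, and for $\nu\geq2$ we need only $q\in\ell^p$ with
$p<\frac{\nu+1}2$. The statement is false for $p>\frac{\nu+1}2$. At the endpoint, we prove it up
to a logarithm at energy zero. We also show that $q=O(\abs{x}^{-1-\veps})$ makes the logarithm of
the spectral density integrable. For an alternating potential of size $\abs{x}^{-\gamma}$, this
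integrability holds if and only if $\gamma>\frac12$, whatever the dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\Lambda$ be $\bbZ^\nu$ or $\bbZ_+^\nu$, where $\bbZ_+=\{1,2,\dots\}$, and let
$\be_1,\dots,\be_\nu$ be the unit vectors. A Jacobi operator on $\ell^2(\Lambda)$ has the form
\begin{equation}\label{1.1}
(Ju)(x)=b(x)u(x)+\sum_{j=1}^\nu\bigl[a_j(x)u(x+\be_j)+a_j(x-\be_j)u(x-\be_j)\bigr]
\end{equation}
with $a_j>0$, $b$ real, and $u=0$ off $\Lambda$. We always have $a_j\to1$ and $b\to0$ at infinity,
so the essential spectrum is $[-2\nu,2\nu]$. Fix any $x_0\in\Lambda$, let $\mu$ be the spectral
measure of $\delta_{x_0}$, and let $\mu'$ be the density of its absolutely continuous part. Our
subject is the Szeg\H{o} condition
\begin{equation}\label{Sz}
\int_{-2\nu}^{2\nu}\log\mu'(E)\,\frac{dE}{\sqrt{4\nu^2-E^2}}>-\infty
\end{equation}
together with the bound
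\begin{equation}\label{Bl}
\sum_j\sqrt{E_j^2-4\nu^2}<\infty
\end{equation}
on the eigenvalues $E_j$ outside $[-2\nu,2\nu]$, counted with multiplicity.

Write $\partial_ju(x)=u(x+\be_j)-u(x)$ and $\nabla=(\partial_1,\dots,\partial_\nu)$. We suppose that
\begin{equation}\label{1.4}
a_j=1+c_j+\nabla\cdot d_j,\qquad b=e+\nabla\cdot f,
\end{equation}
with $c_j,e$ real and $d_j,f$ taking values in $\bbR^\nu$, and we set
\begin{equation}\label{1.5}
q=\abs{e}+\abs{f}^2+\sum_{j=1}^\nu\bigl(\abs{c_j}+\abs{d_j}^2\bigr).
\end{equation}

In 2002, Damanik-Hundertmark-Simon \cite[Theorem~1]{DHS}, extending work of Nevai \cite{Nev},
proved that $q\in\ell^1$ implies \eqref{Sz} and \eqref{Bl} when $\Lambda=\bbZ_+$ and $x_0=1$.
They obtain \eqref{Bl} by summation by parts, and pass to \eqref{Sz} through the sum rules of
Killip-Simon \cite{KS} and Simon-Zlato\v{s} \cite{SZ}. We take up three questions about their theorem.
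\begin{enumerate}
\item Is it special to one dimension? The sum rule is, and consequences of sum rules need not
survive in higher dimensions: Becker-Yang \cite{BY} have recently disproved Simon's
multidimensional $L^2$ conjecture. This theorem does survive, with no change in its statement.
\item Is $\ell^1$ the right space? The exponent $1$ turns out to be the case $\nu=1$ of
$\frac{\nu+1}2$.
\item For $b_n=(-1)^nn^{-\gamma}$, the borderline found in \cite{DHS} is $\gamma=\frac12$. Does it
move with the dimension? For the integrability of $\log\mu'$, it does not.
\end{enumerate}

Our main result is the following.

\begin{main}\label{T1}
Let $\nu\geq1$ and $q\in\ell^p(\Lambda)$, where $p=1$ or $1<p<\frac{\nu+1}2$. Then \eqref{Sz} and
\eqref{Bl} hold.
\end{main}

{\it Remark.} This is false for every $p>\frac{\nu+1}2$. Take $a_j\equiv1$ and well separated cubes
of sides $l=1,2,\dots$. Let $b=e$ equal $(10\nu+1)l^{-2}$ on the $l$th cube and vanish elsewhere.
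Then $q\in\ell^p$. With the lowest Dirichlet modes of the cubes as trial functions, the $l$th
largest eigenvalue is at least $2\nu+l^{-2}$, so \eqref{Bl} fails.

\smallskip
At the endpoint, we lose a logarithm at a single energy.

\begin{main}\label{T2}
If $q\in\ell^{(\nu+1)/2}(\Lambda)$, then \eqref{Bl} holds and, for $0<\rho<\frac12$,
\begin{equation}\label{1.6}
\int_{\rho<\abs{E}<2\nu}\log\mu'(E)\,\frac{dE}{\sqrt{4\nu^2-E^2}}\geq-C\log\frac1\rho.
\end{equation}
\end{main}

Under a pointwise bound, we can go beyond the range in which \eqref{Bl} is available.

\begin{main}\label{T3}
If $q(x)\leq C(1+\abs{x})^{-\alpha}$ for some $\alpha>1$, then
\begin{equation}\label{1.7}
\int_{-2\nu}^{2\nu}\log\mu'(E)\,dE>-\infty.
\end{equation}
In particular, $[-2\nu,2\nu]$ is an essential support of the absolutely continuous spectrum. If
\eqref{Bl} also holds, so does \eqref{Sz}.
\end{main}

The power in Theorem~\ref{T3} cannot be lowered. Put $\abs{x}_1=\sum\abs{x_j}$.

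\begin{main}\label{T4}
Let $a_j\equiv1$ and $b(x)=\beta(-1)^{\abs{x}_1}(1+\abs{x}_1)^{-\gamma}$ with $\beta\neq0$ and
$\gamma>0$. Then \eqref{1.7} holds if and only if $\gamma>\frac12$.
\end{main}

{\it Remarks.} 1. Let $b$ and the $a_j-1$ be finite sums of terms
$\beta\cos(\xi\cdot x+\phi)(1+\abs{x}_1)^{-\gamma}$ with $\xi\notin2\pi\bbZ^\nu$. Since
$e^{i\xi\cdot x}=(e^{i\xi_j}-1)^{-1}\partial_je^{i\xi\cdot x}$ for some $j$, \eqref{1.4} holds with
$d,f=O(\abs{x}^{-\gamma})$ and $c,e=O(\abs{x}^{-1-\gamma})$. So we have \eqref{1.7} for
$\gamma>\frac12$, and \eqref{Sz} and \eqref{Bl} for $\gamma>\frac\nu{\nu+1}$.

\smallskip
2. Two questions are left open for $\nu\geq2$. We do not know whether the logarithm in \eqref{1.6}
can be removed, or whether \eqref{Bl} is needed for the last assertion of Theorem~\ref{T3}.

\smallskip
In one dimension, later work includes inverse Lieb-Thirring inequalities \cite{DR} and the
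Szeg\H{o} condition for $\ell^1$ perturbations of finite gap matrices \cite{FS}. The results closest
to ours concern $-\Delta+V$ on $\bbR^\nu$. Denisov \cite{De1,De2} proved that the absolutely continuous
spectrum fills $[0,\infty)$ for slowly decaying potentials of divergence form on $\bbR^3$.
Laptev-Naboko-Safronov \cite{LNS1,LNS2} obtained Szeg\H{o}-type inequalities and treated oscillating
potentials, and Safronov \cite{Sa} derived absolutely continuous spectrum from eigenvalue bounds
for $-\Delta\pm V$. On the lattice, there are results for decaying random potentials \cite{Bo} and,
on part of the band, for Wigner-von Neumann potentials \cite{GM}. We know of no earlier version of
Theorems~\ref{T1}--\ref{T3} for $\nu\geq2$.

Our starting point is taken from \cite{De1,De2}: the logarithm of the mean square amplitude of the
Green's function is subharmonic in the energy, and it can be estimated at complex energies. The use
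of harmonic measure on a subdomain goes back to Killip \cite{Ki}, exponential weights to
Combes-Thomas \cite{CT}, and the summation by parts to Combescure-Ginibre \cite{CG} and \cite{DHS}.
The lattice brings a new difficulty. The phase of an outgoing wave depends on its direction, and
off the diagonal it is singular at certain complex energies, which tend to $0$ as the direction
tends to the diagonal. We therefore work in thin cones about the diagonal, and this gives
\eqref{1.6}. To reach $E=0$, we show that the amplitude is H\"older continuous in the direction,
and compare it with the amplitude on the diagonal along a curve tangent to the spectrum.

Section~\ref{s2} proves \eqref{Bl}. Section~\ref{s3} constructs the phase, and Section~\ref{s4}
bounds the amplitude from above. Theorem~\ref{T2} is proven in Section~\ref{s5}, Theorems~\ref{T1}
and \ref{T3} in Section~\ref{s6}, and Theorem~\ref{T4} in Section~\ref{s7}.

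\section{Form Bounds and Bound States}\label{s2}

Extend $c,d,e,f$ by zero. Then \eqref{1.4} defines an operator $\tilde J$ on $\ell^2(\bbZ^\nu)$ whose
compression to $\Lambda$ is $J$. Let $J_0$ be the operator on $\ell^2(\bbZ^\nu)$ with $a_j\equiv1$,
$b\equiv0$. Until Section~\ref{s7}, we translate so that $x_0=0$. Thus $\Lambda\supset\bbN^\nu$, where
$\bbN=\{0,1,\dots\}$. We write
\[
n=n(x)=\sum_jx_j,\qquad S_l=\{x:n(x)=l\},\qquad q^*(x)=\sum_{\abs{y-x}_1\leq4}q(y).
\]
A function $W\geq0$ is of \emph{type A} if $W\in\ell^{(\nu+1)/2}$, and of \emph{type B} if
$W=O(\abs{x}^{-\alpha})$ for some $\alpha>1$. In Theorems~\ref{T1}--\ref{T3}, $q^*$ is of one of these
types. Positive constants $c,C$ may depend on $J$ and change from line to line.

\begin{lemma}\label{L2.1}
Let $v$ be $b$ or some $a_j-1$, let $y\in\{0,\be_1,\dots,\be_\nu\}$, and let $\varphi$ have finite
support. Suppose that $\abs{h}\leq\eta$ and $\abs{\nabla h}\leq\tau(x)$ within distance $2$ of each $x$
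in that support, where $\eta>0$ is constant. Then for every $\veps>0$,
\[
\Bigl|\sum_xv(x)h(x)\overline{\varphi(x)}\varphi(x+y)\Bigr|\leq\veps\eta\|\nabla\varphi\|^2
+C_\veps\sum(\eta q^*+\eta^{-1}\tau^2)\abs{\varphi}^2.
\]
\end{lemma}

\begin{proof}
Say $v=e+\nabla\cdot f$. The term with $e$ is bounded by $\eta\sum q^*\abs{\varphi}^2$. For the other,
use $\sum(\partial_if_i)\Xi=-\sum f_i(\cdot+\be_i)\partial_i\Xi$ and the product rule. The resulting terms
are bounded by $\eta\abs{f}\abs{\varphi}\abs{\nabla\varphi}$ or $\tau\abs{f}\abs{\varphi}\abs{\varphi}$,
with the factors evaluated at points at distance at most $2$. Now apply the Schwarz inequality.
\end{proof}

The Lieb-Thirring inequality \cite{LT,We} says that
$\Tr(-\Delta-W)_-^\gamma\leq C\int W^{\gamma+m/2}$ on $\bbR^m$ for $W\geq0$, $m\geq1$,
$\gamma\geq\frac12$. It implies that on $\ell^2(\bbZ^m)$,
\begin{equation}\label{LT}
\Tr(\nabla^*\nabla-W)_-^\gamma\leq C\sum W^{\gamma+m/2}.
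\end{equation}
Indeed, interpolate $u$ multilinearly on each unit cube. There, the $L^2$ norm of the interpolant is
comparable to the $\ell^2$ norm at the vertices, and its Dirichlet integral is bounded by a constant
times the sum of the squared differences along the edges. By min-max, the number of eigenvalues
below any $-E<0$ is at most the corresponding number for $-\Delta-C\tilde W$, where $\tilde W=W(x)$ on
$x+[0,1)^m$.

\begin{proposition}\label{P2.2}
If $q\in\ell^{(\nu+1)/2}$, then \eqref{Bl} holds.
\end{proposition}

\begin{proof}
Since $2\nu-J_0=\nabla^*\nabla$, Lemma~\ref{L2.1} with $h=1$ gives
$2\nu-\tilde J\geq\frac12(\nabla^*\nabla-Cq^*)$. So \eqref{LT} with $\gamma=\frac12$ controls the
eigenvalues above $2\nu$. Conjugation by $(-1)^{n(x)}$ turns $-J$ into the operator with parameters
$a_j,-b$, which takes care of those below $-2\nu$.
\end{proof}

\begin{lemma}\label{L2.3}
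Let $W$ be of type A or B and let $\veps>0$. For each $t_*\in(0,1]$, there are $R$ and
$\{t_l\}_{l\in\bbZ}$, with $0\leq t_l\leq t_*$ and $\sum t_l\leq C$, so that
\[
\sum_{\abs{x}>R}W\abs{\varphi}^2\leq\veps\|\nabla\varphi\|^2+\sum t_{n(x)}\abs{\varphi}^2.
\]
For type B, one can take $R=C/t_*$. The constants do not depend on $t_*$.
\end{lemma}

\begin{proof}
For type B, or if $\nu=1$, let $t_l$ be the supremum of $W1_{\abs{x}>R}$ on $S_l$. Otherwise, identify
$S_l$ with $\bbZ^{\nu-1}$ using the steps $\be_j-\be_\nu$. The Dirichlet forms of these lattices add up
to at most $C\|\nabla\varphi\|^2$. By \eqref{LT} with $m=\nu-1$ and $\gamma=1$, we can take
$t_l=C_\veps\sum_{x\in S_l,\abs{x}>R}W(x)^{(\nu+1)/2}$. Now choose $R$ large.
\end{proof}

\section{Complex Plane Waves}\label{s3}

We assume $\nu\geq2$ through Section~\ref{s6}, apart from a remark at the end of Section~\ref{s5}. Put
\[
z=\nu(\zeta+\zeta^{-1})=2\nu\cosh k,\qquad\zeta=e^{-k},\qquad\kappa=\Real k.
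\]
The center of the band, $z=0$, corresponds to $\zeta=\pm i$. Fix $\zeta_0\in(0,1)$ with
$M=\nu(\zeta_0+\zeta_0^{-1})>\|J\|$. For $0<\rho\leq\rho_0$, where $\rho_0$ is a small constant, let
\[
\delta=\rho^6,\qquad\cR=\{\zeta:\tfrac12\zeta_0\leq\abs{\zeta}<1,\ \abs{\zeta\pm i}\geq\rho\}.
\]
The constants $c,C$ will not depend on $\rho$. With $\one=(1,\dots,1)$, a \emph{direction} is a
$\theta\in\bbR^\nu$ with $\sum\theta_j=\nu$ and $\abs{\theta-\one}\leq4\delta$. Dot products are bilinear.

\begin{lemma}\label{L3.1}
There are $\varpi(\zeta,\theta)\in\bbC^\nu$ and $\lambda(\zeta,\theta)\in\bbC$, smooth in the direction
$\theta$ and analytic for $\abs{\zeta}<2$, $\abs{\zeta\pm i}>\rho/2$, so that $P=k\one+\varpi$ and
$\sigma=\lambda\sinh k$ obey
\begin{equation}\label{3.1}
2\sum_j\cosh P_j=z,\qquad\sinh P_j=\sigma\theta_j.
\end{equation}
We have $\abs{\varpi}\leq1$, $\abs{\lambda-1}\leq\frac12$, $\varpi(\zeta,\one)=0$, and
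$e^{\varpi_j(0,\theta)}=\theta_j$. The $\theta$-derivatives of $\varpi$ and $\lambda$ of order $l=1,2$ are
$O(\rho^{-2l})$. If $\zeta\in\cR$, $v\in\bbR^\nu$, $\sum v_j=0$, and $dP$ is the derivative in $\theta$, then
\begin{equation}\label{3.2}
\tfrac12\kappa\leq\Real P_j\leq2\kappa,\qquad\theta\cdot dP(\theta)v=0,\qquad
\Real v\cdot dP(\theta)v\geq c\kappa\abs{v}^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\tanh^2k=(1-\zeta^2)^2(1+\zeta^2)^{-2}$, so $\abs{T}\leq C\rho^{-2}$. Allow complex $\theta$ with
$\abs{\theta-\one}\leq c_2\rho^2$, and let $\abs{\lambda-1}\leq c_1\rho^2$, where $c_2\ll c_1\ll1$. Put
$y_j=\lambda^2\theta_j^2-1$ and $\alpha_j=(1+Ty_j)^{1/2}$. Then
\[
\sum_j\frac{y_j}{1+\alpha_j}=\nu(\lambda-1)+O\bigl((c_1^2+c_2)\rho^2\bigr).
\]
By Rouch\'e's theorem, the left side has exactly one zero $\lambda$, which is analytic in
$(\zeta,\theta)$. Multiplying by $T$ gives $\sum\alpha_j=\nu$. Also,
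$(\alpha_j\cosh k)^2-(\lambda\theta_j\sinh k)^2=1$. So \eqref{3.1} holds if
$e^{P_j}=\alpha_j\cosh k+\lambda\theta_j\sinh k$, that is, if
\[
\varpi_j=\log\bigl[\tfrac12(\alpha_j+\lambda\theta_j)+\tfrac12(\alpha_j-\lambda\theta_j)\zeta^2\bigr].
\]
The bracket is close to $1$. At $\theta=\one$, we have $\lambda=\alpha_j=1$. At $\zeta=0$, we have $T=1$
and $\alpha_j=\lambda\theta_j$, so $\lambda=1$. Cauchy estimates give the derivative bounds.

For $\abs{\zeta}=1$ and real $\theta$, $T$ is real, hence so are $\lambda$ and $\alpha_j$. Then $\cosh P_j$
is real and $\sinh P_j$ is imaginary, so $\Real\varpi=0$. If $\zeta\in\cR$ is within $\rho/4$ of the unit
circle, we integrate radially and use a Cauchy estimate in $\zeta$. This shows that the
$\theta$-derivatives of $\Real\varpi$ of order $l=1,2$ are $O(\kappa\rho^{-2l-1})$. On the rest of $\cR$,
this is immediate. Since $\delta=\rho^6$, the first claim in \eqref{3.2} follows. The second comes from
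differentiating \eqref{3.1}, which also gives $dP(\one)v=(\tanh k)v$. Finally,
$\Real\tanh k=\sinh(2\kappa)/(2\abs{\cosh k}^2)\geq c\kappa$, while
$\Real(dP(\theta)-dP(\one))=O(\kappa\rho)$.
\end{proof}

For directions $\theta$ and $\theta+v$, \eqref{3.2} gives
$\frac d{dt}\,\theta\cdot P(\theta+tv)=-t\,v\cdot dP(\theta+tv)v$, so
\begin{equation}\label{3.3}
\Real\theta\cdot P(\theta+v)\leq\Real\theta\cdot P(\theta)-c\kappa\abs{v}^2.
\end{equation}
Let $\theta(x)=\nu x/n(x)$, and define cones and a phase by
\[
\cC_l=\{x:n(x)>0,\ \abs{\theta(x)-\one}\leq l\delta\}\quad(l\leq4),\qquad\Phi(x)=x\cdot P(\theta(x)).
\]
By \eqref{3.2}, $\partial\Phi/\partial x_j=P_j(\theta(x))$. With $u=(z-J)^{-1}\delta_0$, the mean square
amplitude we will study is
\begin{equation}\label{FN}
F_N(\zeta)=\frac1N\sum_{x\in\cC_1,\ N\leq n(x)<2N}\bigl|\zeta^{-1}e^{\Phi(x)}u(x)\bigr|^2.
\end{equation}
Since $u(x)=O(z^{-1-\abs{x}_1})$, each function inside the absolute value is regular at $\zeta=0$. It is
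meromorphic for $\abs{\zeta}<1$, $\abs{\zeta\pm i}>\rho/2$, with at most simple poles, located at the
points corresponding to the $E_j$.

\section{Upper Bounds on the Green's Function}\label{s4}

For $\zeta\in\cR$, put
\[
s=\abs{\sinh k},\qquad\eta=\kappa/s,\qquad m=s/\sigma,\qquad g_j=\Real(m\cosh P_j).
\]
Then $\kappa\leq s\leq C$. We have $m\cosh P_j=s\theta_j\coth P_j$ and
$\Real\coth P_j=\sinh(2\Real P_j)/(2\abs{\sinh P_j}^2)$. So \eqref{3.1} and \eqref{3.2} give
\begin{equation}\label{4.1}
\begin{gathered}
c\eta\leq g_j\leq C\eta,\qquad\abs{\Real m}\leq C\eta,\\
\Real(mz)=2\sum_jg_j,\qquad me^{\pm P_j}=m\cosh P_j\pm s\theta_j.
\end{gathered}
\end{equation}

We need one estimate in two settings. In both, $\Theta$ is a real function with
$\abs{\nabla\Theta}\leq1$. In the \emph{flat} case, $\theta$ is a fixed direction,
$\Psi=P(\theta)\cdot x-\Theta$, $\tau=0$, and $\varphi\in\ell^2(\bbZ^\nu)$. In the \emph{curved} case,
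$\theta=\theta(x)$, $\Psi=\Phi-\Theta$, $\tau=1/(\rho^2n)$, and $\varphi$ has finite support in
$\cC_3\cap\{n\geq\delta^{-2}\}$; here $\Theta$ need only be defined near that set. In both cases, the first
and second $x$-derivatives of $\theta,P,\lambda,m,g_j$ are $O(\tau)$ and $O(\tau^2)$. Let
\[
\cQ(\varphi)=\Real\sum m\,\bar\varphi\,e^\Psi(z-\tilde J)e^{-\Psi}\varphi.
\]

\begin{lemma}\label{L4.1}
In either case,
\[
\cQ(\varphi)\geq c\eta\|\nabla\varphi\|^2+\sum\Bigl[2s\,\theta\cdot\nabla\Theta-C\eta q^*
-\frac C\eta\bigl(\abs{\nabla\Theta}^2+\tau^2\bigr)\Bigr]\abs{\varphi}^2.
\]
\end{lemma}

\begin{proof}
By density, we may suppose $\varphi$ has finite support. With $y=x+\be_j$,
\[
\cQ(\varphi)=\sum_x\Bigl(2\sum_jg_j-b\Real m\Bigr)\abs{\varphi}^2
-\sum_{x,j}a_j\Real\bigl[\gamma_j\overline{\varphi(x)}\varphi(y)\bigr],
\]
where $\gamma_j=m(x)e^{-\partial_j\Psi}+\overline{m(y)e^{\partial_j\Psi}}$. Let a prime denote
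$\partial/\partial x_j$. By Taylor's formula,
\[
\partial_j\Psi+\partial_j\Theta=P_j(x)+\tfrac12P_j'+O(\tau^2)=P_j(y)-\tfrac12P_j'+O(\tau^2).
\]
So, by \eqref{4.1}, $r_j=\gamma_j-g_j(x)-g_j(y)$ is $O(\tau+\abs{\nabla\Theta})$, and
\[
\Real r_j=s\theta_j'-\Real(mP_j'\cosh P_j)-2s\theta_j\partial_j\Theta+O(\tau^2+\abs{\nabla\Theta}^2).
\]
Now $mP_j'\cosh P_j=m(\sigma\theta_j)'=s\theta_j'+s\theta_j\sigma'/\sigma$. Also,
$\sum_j\theta_j\,\partial\sigma/\partial x_j=0$, because $\sigma$ is constant on rays. Hence
\begin{equation}\label{4.2}
\sum_j\Real r_j=-2s\,\theta\cdot\nabla\Theta+O(\tau^2+\abs{\nabla\Theta}^2).
\end{equation}

If $a_j\equiv1$ and $b\equiv0$, then since the second differences of $g_j$ are $O(\tau^2)$,
\[
\cQ(\varphi)=\sum_{x,j}\Bigl\{\frac{g_j(x)+g_j(y)}2\abs{\partial_j\varphi}^2
-\bigl(\Real r_j+O(\tau^2)\bigr)\abs{\varphi}^2-\Real(r_j\bar\varphi\,\partial_j\varphi)\Bigr\}.
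\]
The claim then follows from \eqref{4.1}, \eqref{4.2}, and the Schwarz inequality. In general, there are
three more terms. Those with coefficients $b\Real m$ and $(a_j-1)(g_j(x)+g_j(y))$ are covered by
Lemma~\ref{L2.1}. For the last,
\[
\abs{(a_j-1)r_j\varphi(x)\varphi(y)}\leq\eta^{-1}\abs{r_j\varphi(x)}^2+C\eta q^*(y)\abs{\varphi(y)}^2.
\qedhere
\]
\end{proof}

Fix $W$ of type A or B with $q^*\leq CW$. Until Section~\ref{s6}, $W=q^*$. \emph{For type A, we only
consider $s\geq s_0$}, where $s_0>0$ is arbitrary but fixed, and constants may depend on $s_0$.

Apply Lemma~\ref{L2.3} to a large multiple of $W$, with small $\veps$ and $t_*=c_3s^2$, where $c_3$ is
small. For either type, $R\leq C/s^2$, so $\kappa R\leq C/s$. Put
\[
\vartheta_l=\frac\eta s\Bigl(t_l+\frac{t_*}{1+l^2}\Bigr),\qquad\Theta_0(x)=\sum_{l<n(x)}\vartheta_l.
\]
Then $0\leq\Theta_0\leq C/s$ and $2s\,\theta\cdot\nabla\Theta_0=2\nu s\vartheta_n$. Moreover,
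$\eta t_n\leq s\vartheta_n$ and $\eta^{-1}\vartheta_n^2\leq2c_3s\vartheta_n$. Thus, for
$\Theta=\Theta_0+\Theta_1$ with $\abs{\nabla\Theta_1}\leq\frac12$, Lemma~\ref{L4.1} becomes
\begin{multline}\label{4.3}
\cQ(\varphi)+C\sum_{\abs{x}\leq R}\abs{\varphi}^2\geq c\eta\|\nabla\varphi\|^2
+\sum(\eta W+s\vartheta_n)\abs{\varphi}^2\\
+\sum\Bigl[2s\,\theta\cdot\nabla\Theta_1-\frac C\eta\bigl(\abs{\nabla\Theta_1}^2+\tau^2\bigr)\Bigr]
\abs{\varphi}^2.
\end{multline}

Suppose $\fd=\dist(z,[-M,M])>0$. From now on, $L$ denotes any quantity of the form
\begin{equation}\label{L}
L=e^{C/s}\Bigl(\frac C{\rho\,\fd}\Bigr)^C,
\end{equation}
and it may change from line to line. Since $\fd\leq C\kappa$, each of $\kappa^{-1}$, $s^{-1}$,
$\eta^{-1}$, $\delta^{-1}$, $R$, $e^{\kappa R}$, and $e^{\Theta_0}$ is at most $L$.

\begin{proposition}\label{P4.2}
For every direction $\theta$, the function $\psi=e^{P(\theta)\cdot x}u$ obeys
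\begin{equation}\label{4.5}
\abs{\psi(x)}\leq L(1+\abs{n(x)}),\qquad\|\nabla\psi\|+\|W^{1/2}\psi\|\leq L.
\end{equation}
Moreover, $F_N(\zeta)\leq L$ for all $N$.
\end{proposition}

\begin{proof}
Replace $J$ by its compression to a large finite box. By strong resolvent convergence, bounds that are
uniform in the box suffice. Now $u$ has finite support, $\|u\|\leq1/\fd$, and $(z-\tilde J)u=\delta_0$
wherever $u\neq0$.

Use \eqref{4.3} in the flat case with $\Theta_1=0$ and $\varphi=e^{-\Theta_0}\psi$. Only $x=0$ contributes
to $\cQ(\varphi)$, so the left side is at most $L$. This proves \eqref{4.5}, since
$\vartheta_n\geq L^{-1}(1+n^2)^{-1}$ and $\abs{\nabla\psi}\leq L(\abs{\nabla\varphi}+\vartheta_n\abs{\varphi})$.
Taking $\theta=\theta(x)$ in \eqref{4.5}, we get
\begin{equation}\label{4.6}
\abs{e^{\Phi(x)}u(x)}\leq Ln(x)\qquad(x\in\cC_4).
\end{equation}

Let $n_1$ be an integer of size $L$, chosen below. For $N<n_1$, \eqref{4.6} gives $F_N\leq L$, so let
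$N\geq n_1$. Take a function $\chi_0(\theta)\in[0,1]$, smooth on the scale $\delta$, which is $0$ for
$\abs{\theta-\one}\leq\delta$ and $1$ for $\abs{\theta-\one}\geq2\delta$. Use \eqref{4.3} in the curved case
with
\[
\Theta_1=n^{1/4}\chi_0(\theta(x))+\frac1s\sum_{1\leq l<n}\bigl(l^{-5/4}+N^{-1}1_{[N,2N)}(l)\bigr),
\]
and with $\varphi=e^\Psi u$ on $\cC_3\cap\{n\geq n_1\}$ and $\varphi=0$ elsewhere. The first term of
$\Theta_1$ is nondecreasing along rays. Its first and second derivatives are $O(\delta^{-1}n^{-3/4})$ and
$O(\delta^{-2}n^{-7/4})$. So the last bracket in \eqref{4.3} is at least
\[
2\nu n^{-5/4}-Ln^{-3/2}+(2\nu N^{-1}-LN^{-2})1_{[N,2N)}(n).
\]
Choose $n_1>\delta^{-2}+\nu R$ so large that this is at least $N^{-1}1_{[N,2N)}(n)$, and that
$\abs{\nabla\Theta_1}\leq\frac12$, for $n\geq n_1-2$. Since $\Theta\leq C/s$ on $\cC_1$, we obtain
$F_N\leq L\cQ(\varphi)$.

Only edges $(x,y)$ leaving $\cC_3\cap\{n\geq n_1\}$ contribute to $\cQ(\varphi)$, each by at most
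$C\abs{e^\Psi u(x)}\abs{e^\Psi u(y)}$. On such an edge, either $n\leq n_1$ or $\chi_0=1$. By \eqref{4.6},
\[
\cQ(\varphi)\leq L\Bigl(n_1^{\nu+1}+\sum_nn^{\nu+1}e^{-n^{1/4}}\Bigr)\leq L.\qedhere
\]
\end{proof}

\section{A Substitute for the Sum Rule}\label{s5}

We first estimate $F_N$ at $\zeta=0$. The product $a_1\cdots a_n$ of the one-dimensional theory is
replaced by an average over paths.

Let $h$ be a probability density on the directions with $\abs{\theta-\one}\leq\delta/2$, obtained by
rescaling the square of a fixed smooth bump. Choose $\theta$ with density $h$. Then run a walk from $0$
whose steps are independent and equal $\be_j$ with probability $\theta_j/\nu$. Let $X_n$ be the sum of
$\log a_j(x)$ over the first $n$ edges $(x,x+\be_j)$ of the walk. Given $\theta$, the walk visits
$x\in\bbN^\nu$ with probability
\[
\pi_\theta(x)=n!\prod_j\frac{(\theta_j/\nu)^{x_j}}{x_j!}.
\]
We set $\pi_\theta=0$ off $\bbN^\nu$. Thus the walk uses the edge $(x,x+\be_j)$ with probability
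$\Pi_j=\nu^{-1}\int h\,\theta_j\pi_\theta\,d\theta$, and it visits $x$ with probability $\Pi=\sum_j\Pi_j$.
The local limit bound for the multinomial law and Dirichlet's integral give, respectively,
\begin{equation}\label{5.1}
\Pi(x)\leq Cn^{(1-\nu)/2},\qquad\Pi(x)\leq C(\delta n)^{1-\nu}.
\end{equation}

\begin{lemma}\label{L5.1}
{\rm(i)} If $q$ is of type A or B, then $\liminf_NF_N(0)\geq\rho^C$.

{\rm(ii)} Under the hypotheses of Theorem~\ref{T1} or \ref{T3}, the walk with $\theta=\one$ obeys
$\inf_n\bbE e^{X_n}>0$.
\end{lemma}

\begin{proof}
For $x\in\bbN^\nu$ with $n\geq1$,
\[
\pi_\theta(x-\be_i)-\pi_\theta(x)=\Bigl(\frac{\nu x_i}{n\theta_i}-1\Bigr)\pi_\theta(x)
=\frac1n(\nu\be_i-\theta)\cdot\frac{\partial\pi_\theta(x)}{\partial\theta}.
\]
The vector field $\nu\be_i-\theta$ is tangent to the plane $\sum\theta_j=\nu$. We claim that
\begin{equation}\label{5.2}
I_l:=\sum_{i,j}\sum_{x\in S_l\cap\bbN^\nu}\frac{\abs{\Pi_j(x-\be_i)-\Pi_j(x)}^2}{\Pi(x)}
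\leq C\min\Bigl(\frac1l,\frac1{(\delta l)^2}\Bigr).
\end{equation}
For the first bound, use the middle expression, the Schwarz inequality, and the binomial variance. For
the second, use the last expression, integrate by parts in $\theta$, and apply the Schwarz inequality
with $\int\abs{dh}^2/h\leq C\delta^{-2}$.

On $\bbN^\nu$, the $a_j$ are bounded above and away from $0$, so $\log a_j=\nabla\cdot d_j+O(q^*)$. Put
$V_l=\sum_{S_l}q^*\Pi$. Summing by parts in $\bbE X_n=\sum_j\sum_{n(x)<n}\Pi_j\log a_j$, we find
\begin{equation}\label{5.3}
\abs{\bbE X_n}\leq C+C\sum_{l\geq1}\bigl(V_l+\sqrt{V_lI_l}\bigr).
\end{equation}

(i) By \eqref{5.2}, $\sum I_l\leq C\log(1/\delta)$. For type B, $\sum V_l\leq C$. For type A, \eqref{5.1} and
$\sum_{S_l}\Pi=1$ bound $\sum_{S_l}\Pi^{(\nu+1)/(\nu-1)}$ by the right side of \eqref{5.2}. So H\"older's
inequality gives $\sum V_l\leq C\log(1/\delta)$. In both cases, $\bbE X_n\geq-C\log(1/\delta)$.

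Given its endpoint $x$, the path is uniformly distributed. Let $Y(x)$ be the conditional mean of
$e^{X_n}$. The leading term of $u(x)$ at $z=\infty$ is $z^{-n-1}$ times the sum of $e^{X_n}$ over these
paths. So the value of $\zeta^{-1}e^{\Phi}u(x)$ at $\zeta=0$ is $\nu^{-1}\pi_{\theta(x)}(x)Y(x)$. By
Stirling's formula and \eqref{5.1}, $\pi_{\theta(x)}(x)^2\geq cn^{1-\nu}\geq c\delta^{\nu-1}\Pi(x)$ on
$\cC_1$. If $\mathcal E_n$ is the event that the walk is in $\cC_1$ at time $n$, then
\[
F_N(0)\geq\frac{c\delta^{\nu-1}}N\sum_{N\leq n<2N}\bigl(\bbE[e^{X_n}1_{\mathcal E_n}]\bigr)^2.
\]
The complement of $\mathcal E_n$ has probability at most $Ce^{-c\delta^2n}$, and $\abs{X_n}\leq Cn$. Hence
$\bbE[X_n\mid\mathcal E_n]-\bbE X_n\to0$, and Jensen's inequality proves (i).

(ii) For this walk, \eqref{5.3} and the first bounds in \eqref{5.1} and \eqref{5.2} still hold. Also,
$\sum_{N\leq l<2N}V_l\leq CN^{-\veps}$ for some $\veps>0$. This is clear for type B. If $q\in\ell^p$, we may
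take $1<p<\frac{\nu+1}2$, and it follows from H\"older's inequality and
$\sum_{N\leq n<2N}\Pi^{p/(p-1)}\leq CN^{1-(\nu-1)/(2p-2)}$. Summing over dyadic $N$, we see that $\bbE X_n$
is bounded. Now use Jensen's inequality.
\end{proof}

Next, we choose a domain $\Omega$ in the unit disk $\bbD$. If \eqref{Bl} holds, let $\Omega=\bbD$, and let
$B$ be the Blaschke product whose zeros correspond to the $E_j$. By Proposition~\ref{P2.2}, this covers
type A.

If \eqref{Bl} fails, let $B=1$ and $\Omega=\bbD\setminus(\cS\cup-\cS)$. Here $\cS\subset\bbD\cup\{1\}$ is a
closed drop-shaped set in $\Real\zeta>\frac34\zeta_0$ whose interior contains $[\zeta_0,1)$. Its boundary is
smooth except at $1$, near which $\cS$ is given by $\abs{\arg\zeta}\leq(1-\abs{\zeta})^2$. Then $\Omega$ has
four right-angled corners with smooth sides. Near such a corner, the density of harmonic measure is
comparable to the distance from the corner \cite[Theorem~3.9]{Po}.

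In either case, let $\Omega_\rho$ be $\Omega$ with the two disks $\abs{\zeta\pm i}\leq2\rho$ removed. We write
$\log_-y=\max(-\log y,0)$.

\begin{proposition}\label{P5.2}
Let $q$ be of type A or B. Let $\zeta_*=0$, or let $\zeta_*\in\Omega_\rho$ lie in a small fixed neighborhood
of $i$ and obey $1-\abs{\zeta_*}\geq\rho$. If $\omega$ is harmonic measure for $\Omega_\rho$ at $\zeta_*$, then
\begin{equation}\label{5.4}
\int_{\partial\bbD}\log_-\mu'(2\nu\cos t)\,d\omega(e^{it})\leq C\log\frac1\rho
-\limsup_{N\to\infty}\log F_N(\zeta_*).
\end{equation}
\end{proposition}

\begin{proof}
Pick $\kappa_N\in[1/N,2/N]$ so that $\pm r_N$, where $r_N=e^{-\kappa_N}$, do not correspond to eigenvalues.
For large $N$, the function $U_N(\zeta)=\log(\abs{B}^2F_N)(r_N\zeta)$ is subharmonic near
$\overline{\Omega_\rho}$. We bound $U_N(\zeta_*/r_N)$ by its boundary integral. By Harnack's inequality, the
density of harmonic measure at $\zeta_*/r_N$ with respect to $\omega$ tends to $1$ uniformly. Since the zeros
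of $B$ are real and nonzero, $\abs{B(\zeta_*)}\geq c$. There are three parts of the boundary to consider.

On the small arcs about $\pm i$, we have $s\geq\frac12$ and $\fd\geq c(1-\abs{\zeta})$ at the point
$r_N\zeta$. Let $\zeta_1,\dots,\zeta_4$ be the endpoints of these arcs. Proposition~\ref{P4.2} gives
\[
U_N(\zeta)\leq C\log\frac1\rho+C\sum_{l=1}^4\log\frac2{\abs{\zeta-\zeta_l}}.
\]
The right side is positive and harmonic in $\bbD$. So its integral is at most its value at $\zeta_*$, which
is at most $C\log(1/\rho)$.

On $\pm\partial\cS$, which occurs only for type B, we have $s\geq c\abs{1-\zeta^2}$ and
$\fd\geq c\abs{1-\zeta^2}^3$ at $r_N\zeta$. Thus $U_N\leq C\abs{1-\zeta^2}^{-1}+C\log(1/\rho)$. Here $\omega$ is
dominated by harmonic measure for $\Omega$, whose density is at most $C\abs{1-\zeta^2}$. So this part also
contributes at most $C\log(1/\rho)$.

On $\partial\bbD$, \eqref{3.2} shows that $\Real\Phi\leq8$ in \eqref{FN}. So, with
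$z=2\nu\cosh(\kappa_N-it)$,
\[
F_N(r_Ne^{it})\leq CH_N(t),\qquad H_N(t):=\kappa_N\|u\|^2=\int\frac{\kappa_N\,d\mu(E)}{\abs{z-E}^2}.
\]
By Fatou's theorem, $H_N(t)\to H(t)=\pi\mu'(2\nu\cos t)/(2\nu\abs{\sin t})$ for a.e.\ $t$. On a set where
$2^{-l-1}<\abs{\sin t}\leq2^{-l}$, we can use $\Real z$ as the variable of integration to see that
$\int\kappa_N\abs{z-E}^{-2}\sin^2t\,dt\leq C$ for all real $E$. Hence $\int H_N\abs{\sin t}^3dt\leq C$, and by
H\"older's inequality, $\int H_N^{1/5}dt\leq C$. So the positive parts of $\log H_N$ are uniformly
integrable, and by Fatou's lemma, the $\limsup$ of this contribution is at most $\int\log(CH)\,d\omega$.
Finally,
\[
\log H\leq-\log_-\mu'(2\nu\cos t)+\log\frac{C(1+H)}{\abs{\sin t}}.
\]
On $\partial\bbD$, $\omega$ is dominated by the Poisson measure at $\zeta_*$, whose density is at most $C/\rho$.
By Jensen's inequality, the integral of the last term is at most $C\log(1/\rho)$.
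\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We have \eqref{Bl} by Proposition~\ref{P2.2}, so $\Omega=\bbD$. By the maximum principle, the Green's
function of $\Omega_\rho$ with pole at $0$ is at least
\[
\log\frac1{\abs{\zeta}}-4\rho^2\sum_\pm\frac{1-\abs{\zeta}^2}{\abs{\zeta\pm i}^2}.
\]
Comparing normal derivatives gives $d\omega\geq dt/4\pi$ where $\abs{e^{it}\pm i}\geq6\rho$. Now \eqref{1.6}
follows from \eqref{5.4} with $\zeta_*=0$ and Lemma~\ref{L5.1}(i).
\end{proof}

{\it Remarks.} 1. In the same way, \eqref{5.4} with $\zeta_*=0$ and $\rho$ fixed but arbitrarily small shows
that the integrals in Theorems~\ref{T1} and \ref{T3} converge outside any neighborhood of $E=0$. When
$\Omega\neq\bbD$, the density of $\omega$ near $\pm1$ is comparable to $\abs{\sin t}$, which gives the measure
$dE$ in \eqref{1.7}.

\smallskip
2. If $\nu=1$, take $\Phi=kx$ and $\cC_1=\bbZ_+$ in \eqref{FN}. No disks need to be removed, and only the part
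of the last proposition concerning $\partial\bbD$ is used. For $q\in\ell^1$, $F_N(0)$ is an average of the
products $(a_1(0)\cdots a_1(n-1))^2$, which have a positive limit. This gives \eqref{Sz}, and with it
Theorems~\ref{T1}--\ref{T3} for $\nu=1$.

\section{The Center of the Band}\label{s6}

We now assume the hypotheses of Theorem~\ref{T1} or \ref{T3}, with $\nu\geq2$. It remains to prove that
$\log\mu'$ is integrable near $0$.

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,\frac54]$ and $\chi=0$ on $[\frac74,\infty)$. For
$N\geq8$, put $\chi_N(x)=\chi(\abs{x}_1/N)$. With $\psi=e^{P(\theta)\cdot x}u$ and
$\cL=e^{P\cdot x}(z-J_0)e^{-P\cdot x}$, define
\begin{equation}\label{6.1}
A_N(\zeta,\theta)=\sum\chi_N\,\cL\psi
=\sum_x\psi(x)\sum_{j,\pm}e^{\pm P_j}\bigl(\chi_N(x)-\chi_N(x\pm\be_j)\bigr).
\end{equation}
The second equality uses \eqref{3.1}. We first show that $A_N$ converges at a power rate.

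Let $x^\perp=x-n(x)\theta/\nu$. For $\abs{\theta-\one}\leq\delta/2$ and $x\neq0$,
\begin{equation}\label{6.2}
\abs{\psi(x)}\leq L\abs{x}\exp\Bigl(-\frac{\abs{x^\perp}^2}{L\abs{x}}\Bigr).
\end{equation}
To see this, apply \eqref{4.5} to the direction $\theta+v$, where $v=\veps x^\perp/\abs{x}$ and $\veps$ is of
size $1/L$. By Lemma~\ref{L3.1},
\[
\Real x\cdot(P(\theta+v)-P(\theta))\geq(c\kappa\veps-C\rho^{-4}\veps^2)\abs{x^\perp}^2/\abs{x}.
\]

\begin{lemma}\label{L6.1}
There is $\veps_1>0$ with the following property. If $\zeta\in\cR$, $\fd>0$, and
$\abs{\theta-\one}\leq\delta/2$, then $A=\lim A_N$ exists, $\abs{A}\leq L$, and
$\abs{A_N-A}\leq LN^{-\veps_1}$.
\end{lemma}

\begin{proof}
The operator $\cL$ behaves like a heat operator with time $n$. Accordingly, put $D=\nu+1$ and
\[
\jap{x}=(C_0+n(x)^2+\abs{x^\perp}^4)^{1/4},
\]
where $C_0$ is a large constant. Then $c\abs{x}^{1/2}\leq\jap{x}\leq C(1+\abs{x})$, and
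$\jap{x}^{-\alpha}\in\ell^r$ if $\alpha r>D$.

\emph{Step 1: the equation for $\psi$.} Let $W=(q^*)^{1/(1+\veps_0)}$ and
$\cP=\{\abs{x^\perp}\leq\abs{x}^{1/2+\veps_0}\}$. If $\veps_0\in(0,\frac12)$ is small, then $W$ is of type A
or B, and $\sum_\cP W^{D/2}\leq C$ uniformly in $\theta$. For Theorem~\ref{T1}, this is because $p<D/2$. For
Theorem~\ref{T3}, it is because $\cP$ has $O(r^{D/2+(\nu-1)\veps_0})$ points with $\abs{x}\leq r$. We use this
$W$ in Section~\ref{s4}, and set
\[
w=\abs{\nabla\psi}+W^{1/2}\abs{\psi},\qquad\cN_\alpha=1+\|\jap{x}^\alpha w\|_2.
\]
By \eqref{4.5}, $\cN_0\leq L$. Call a function \emph{negligible} if it is bounded by $L\jap{x}^{-10D}$. By
\eqref{6.2}, $\psi$ and $w$ are negligible off $\cP$.

We have $\cL\psi=e^{P\cdot x}(z-\tilde J)u+e^{P\cdot x}(\tilde J-J_0)u$. The first term is supported at $0$ and
on the outer boundary of $\Lambda$, so it is negligible by \eqref{6.2}. In the second, use
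$(\partial_if)\psi=\partial_i(f\psi)-f(\cdot+\be_i)\partial_i\psi$, and likewise for the $d_j$. This gives
\[
\cL\psi=G_0+\nabla\cdot G_1.
\]
Up to negligible terms, $G_l$ is dominated by a finite sum of translates of
$C1_\cP W^{(1-l+\veps_0)/2}w$. By H\"older's inequality, for $0\leq\alpha\leq D/2$ and $l=0,1$,
\begin{equation}\label{6.3}
\|\jap{x}^\alpha G_l\|_{r_l}\leq L\cN_\alpha,\qquad\frac D{r_l}=\frac D2+1-l+\veps_0.
\end{equation}
Note that $r_l>1$, since $D\geq3$.

\emph{Step 2: inverting $\cL$.} The symbol of $\cL$ on $[-\pi,\pi]^\nu$ is
\[
\hat\cL(\xi)=2\sum_j(1-\cos\xi_j)\cosh P_j+2i\sigma\sum_j\theta_j\sin\xi_j.
\]
By \eqref{4.1}, $\Real m\hat\cL\geq c\eta\abs{\xi}^2$ and
$\Ima m\hat\cL=2s\,\theta\cdot\xi+O(\abs{\xi}^2)$. Hence
$\abs{\hat\cL}\geq L^{-1}(\abs{\xi}^2+\abs{\theta\cdot\xi})$. Let $K$ be the inverse Fourier transform of
$1/\hat\cL$. Cut $1/\hat\cL$ smoothly into dyadic pieces on which $\abs{\xi}^2+\abs{\theta\cdot\xi}$ is of order
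$r^2$. Such a piece has size at most $Lr^{-2}$ and support of measure $O(r^D)$. Each derivative orthogonal to
$\theta$ costs $L/r$, and each derivative along $\one$ costs $L/r^2$. After integration by parts, the piece
contributes at most $Lr^{D-2}(1+r\jap{x})^{-D}$ to $K(x)$, and $r$ times as much to $\nabla K(x)$. Therefore
\begin{equation}\label{6.4}
\abs{K(x)}\leq L\jap{x}^{2-D},\qquad\abs{\nabla K(x)}\leq L\jap{x}^{1-D}.
\end{equation}
We claim that
\begin{equation}\label{6.5}
\psi=K*G_0+\nabla K*G_1.
\end{equation}
By \eqref{6.3}, \eqref{6.4}, and Young's inequality, the right side is in $\ell^t$ for some $t<\infty$. The
difference of the two sides is polynomially bounded and is annihilated by $\cL$. Since $\hat\cL$ vanishes only
at $0$, this difference is a polynomial. It is constant because $\nabla\psi\in\ell^2$. The constant is zero
because $\psi(-l\one)\to0$ as $l\to\infty$.

\emph{Step 3: improving the decay.} Suppose $\cN_\alpha\leq L$, where
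\[
0\leq\alpha<\alpha'<\min(\alpha+\veps_0,\tfrac D2-1).
\]
We will show that $\cN_{\alpha'}\leq L$. Insert
$\jap{x}^\alpha\leq C\jap{y}^\alpha+C\jap{x-y}^\alpha$ in the convolutions \eqref{6.5}, and apply Young's
inequality. For the term with $\jap{y}^\alpha$, use \eqref{6.3}. For the other, use its consequence that
$\|G_l\|_r\leq L$ whenever $r\geq1$ and $D/r<D/r_l+\alpha$. We get
\[
\|\jap{x}^\alpha\psi\|_t\leq L\qquad\text{if}\qquad0<\frac Dt<\min\Bigl(\frac D2-1+\veps_0,\ D-2-\alpha\Bigr).
\]
By the conditions on $\alpha'$, we can choose such a $t$ with $D/t+1+\alpha-\alpha'>D/2$. Then H\"older's
inequality gives
\begin{equation}\label{6.6}
\|\jap{x}^{\alpha'-1}\psi\|_2\leq L.
\end{equation}
Now use \eqref{4.3} in the flat case, with $\varphi=e^{-\Theta}\psi$ and
\[
e^{-\Theta_1}=\jap{x}^{\alpha'}(1+\jap{x}/T)^{-2D}.
\]
By \eqref{4.5}, $\varphi\in\ell^2$. As before, the left side of \eqref{4.3} is at most $L$. Since $x^\perp$ is
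constant along $\theta$, we have
$\abs{\theta\cdot\nabla\Theta_1}+\abs{\nabla\Theta_1}^2\leq C\jap{x}^{-2}$ uniformly in $T$, and
$\abs{\nabla\Theta_1}\leq\frac12$ if $C_0$ is large. So by \eqref{6.6}, the last sum in \eqref{4.3} is at least
$-L$. Since
\[
e^{-\Theta_1}\abs{\nabla\psi}\leq L\bigl(\abs{\nabla\varphi}+(\vartheta_n+\jap{x}^{-1})\abs{\varphi}\bigr),
\]
we get $\|e^{-\Theta_1}w\|_2\leq L$. Letting $T\to\infty$ gives $\cN_{\alpha'}\leq L$.

\emph{Step 4: conclusion.} A fixed number of applications of Step~3 gives $\cN_\alpha\leq L$ for
$\alpha=\frac D2-1-\frac12\veps_0$. By \eqref{6.3} and H\"older's inequality,
\[
\sum\jap{x}^{\veps_0/4}\bigl(\abs{G_0}+\jap{x}^{-1}\abs{G_1}\bigr)\leq L.
\]
We have $\abs{\nabla\chi_N}\leq C\jap{x}^{-1}$, and $\jap{x}\geq cN^{1/2}$ on the supports of $1-\chi_N$ and
$\nabla\chi_N$. So the lemma holds with $A=\sum G_0$ and $\veps_1=\veps_0/8$.
\end{proof}

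For $\theta=\one$, we have $P=k\one$. Thus $A_*(\zeta)=A(\zeta,\one)$ does not depend on $\rho$.

\begin{lemma}\label{L6.2}
$A_*$ extends analytically to $\bbD\setminus\pm[\zeta_0,1)$, and $A_*(0)>0$. If $\zeta\in\cR$ and $\fd>0$, then
\begin{equation}\label{6.7}
\abs{A_*(\zeta)}^{C_1}\leq L\liminf_{N\to\infty}F_N(\zeta)
\end{equation}
for a fixed constant $C_1>0$.
\end{lemma}

\begin{proof}
By \eqref{6.1}, $A_N(\cdot,\one)$ is analytic in this slit disk, including at $0$. By Lemma~\ref{L6.1}, with
$\rho$ and $s_0$ arbitrarily small, it converges uniformly on compact subsets of the part where
$\abs{\zeta}\geq\zeta_0/2$. By the maximum principle, it also converges for $\abs{\zeta}\leq\zeta_0/2$. Taking the
leading term of $u$ at $z=\infty$ in \eqref{6.1}, we get
\[
A_N(0,\one)=\sum_{n\geq0}\Bigl[\chi\Bigl(\frac nN\Bigr)-\chi\Bigl(\frac{n+1}N\Bigr)\Bigr]\bbE e^{X_n}
\]
for the walk with $\theta=\one$. So $A_*(0)>0$ by Lemma~\ref{L5.1}(ii).

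By \eqref{6.1} and \eqref{4.5}, the $\theta$-derivative of $A_N$ is at most $LN^{\nu+1}$. Thus
\[
\abs{A(\zeta,\theta)-A_*(\zeta)}\leq L(N^{-\veps_1}+N^{\nu+1}\abs{\theta-\one}).
\]
Optimizing in $N$ gives the bound $L\abs{\theta-\one}^{\veps_2}$ for some $\veps_2>0$. Since also $\abs{A_*}\leq L$,
we have $\abs{A}\geq\frac12\abs{A_*}$ on a ball of directions of radius $L^{-1}\abs{A_*}^{1/\veps_2}\leq\delta/2$.
Hence
\begin{equation}\label{6.8}
\abs{A_*}^{1+(\nu-1)/\veps_2}\leq L\int_{\abs{\theta-\one}\leq\delta/2}\abs{A}\,d\theta.
\end{equation}

On the other hand, \eqref{6.1} gives $\abs{A_N}\leq CN^{-1}\sum_{N\leq\abs{x}_1<2N}\abs{\psi(x)}$. The points
outside $\cC_1$ contribute $o(1)$ as $N\to\infty$, uniformly in $\theta$. Indeed, on $-\cC_1$ we have
$\abs{\psi}\leq Le^{-\kappa\abs{x}_1/2}$. Off $\pm\cC_1$, we have $\abs{x^\perp}\geq c\delta\abs{x}$ and can use
\eqref{6.2}. For $x\in\cC_1$, \eqref{3.3} gives
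\[
\abs{\psi(x)}\leq\abs{e^{\Phi(x)}u(x)}\,e^{-c\kappa n\abs{\theta-\theta(x)}^2}.
\]
Integrate in $\theta$, and apply the Schwarz inequality to the resulting sum of $O(N^\nu)$ terms:
\[
\int\abs{A_N}\,d\theta\leq LN^{-(\nu+1)/2}\sum_{x\in\cC_1,\ N\leq n<2N}\abs{e^\Phi u}+o(1)\leq LF_N^{1/2}+o(1).
\]
With \eqref{6.8}, this proves \eqref{6.7}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T3}]
Let $\Gamma$ be the circle of radius $\frac1{10}$ that is tangent to $\partial\bbD$ from inside at $i$. On and
inside $\Gamma$, we have $s\geq c$ and $\fd\geq c(1-\abs{\zeta})\geq c\abs{\zeta-i}^2$. With
$\rho=\min(\rho_0,1-\abs{\zeta})$, \eqref{L} gives $L\leq C\abs{\zeta-i}^{-C}$. So $A_*$ times a power of $\zeta-i$
is a bounded analytic function inside $\Gamma$. By Lemma~\ref{L6.2}, it is not identically zero. Therefore
\begin{equation}\label{6.9}
\int_\Gamma\log_-\abs{A_*(\zeta)}\,\abs{d\zeta}<\infty.
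\end{equation}

Write the points of $\Gamma$ near $i$ as $\zeta_*=(1-\rho)e^{i\phi}$, so that $\rho=\rho(\phi)$ is comparable to
$(\phi-\frac\pi2)^2$. Apply Proposition~\ref{P5.2} with this $\rho$ and $\zeta_*$. The domain $\Omega_\rho$
contains $\bbD\cap\{\abs{\zeta-e^{i\phi}}<2\rho\}$. By monotonicity of harmonic measure,
$d\omega\geq c\rho^{-1}dt$ for $\abs{t-\phi}\leq\rho$. Now \eqref{5.4} and \eqref{6.7} give
\[
\frac1\rho\int_{\phi-\rho}^{\phi+\rho}\log_-\mu'(2\nu\cos t)\,dt\leq C\log\frac1\rho+C\log_-\abs{A_*(\zeta_*)}.
\]
By \eqref{6.9}, the right side is integrable in $\phi$ near $\frac\pi2$. For $t\neq\frac\pi2$ near $\frac\pi2$, the
integral of $1/\rho(\phi)$ over $\{\phi:\abs{t-\phi}\leq\rho(\phi)\}$ is at least $c$. By Tonelli's theorem,
$\log_-\mu'$ is integrable near $E=0$. Together with Proposition~\ref{P2.2} and the remarks at the end of
Section~\ref{s5}, this proves both theorems.
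\end{proof}

\section{The Alternating Potential}\label{s7}

\begin{proof}[Proof of Theorem~\ref{T4}]
For $\gamma>\frac12$, Theorem~\ref{T3} applies by Remark~1 after Theorem~\ref{T4}. Let $\gamma\leq\frac12$. For
a.e.\ $E$, the limits $u(x)=\jap{\delta_x,(E+i0-J)^{-1}\delta_{x_0}}$ exist, $(E-J)u=\delta_{x_0}$, and
$\pi\mu'(E)=\abs{\Ima u(x_0)}$. By Kolmogorov's weak $L^1$ bound for Cauchy transforms of measures,
$\int_{-1}^1\abs{u(x)}^{1/2}dE\leq C$ uniformly in $x$.

For a large integer $R$, put
\[
E_R=\tfrac12\abs{\beta}(1+3R)^{-\gamma},\qquad T_l=\sum_{2R-l\leq\abs{x}_1\leq2R+l}\abs{u(x)}^2.
\]
Let $\abs{E}\leq E_R$ and $1\leq l\leq R$. Multiply the equation by $(-1)^{\abs{x}_1}\bar u$, sum over the shell
that defines $T_l$, and take real parts. The edges inside the shell drop out. The coefficients of $\abs{u}^2$
have one sign and are at least $E_R$ in absolute value. So $E_RT_l\leq C(T_{l+1}-T_{l-1})$. Hence
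$T_{l+1}\geq(1+cE_R)T_{l-1}$, and $T_1\leq e^{-cRE_R}T_{R+1}$.

Next, multiply the equation by $\bar u$, sum over $\abs{x}_1\leq2R$, and take imaginary parts. This gives
$\mu'(E)\leq CT_1$. Since $\int_{-1}^1T_{R+1}^{1/4}\,dE\leq CR^\nu$, Jensen's inequality yields
\[
\int_{E_R/2}^{E_R}\log\mu'(E)\,dE\leq-cRE_R^2+CE_R\log R.
\]
For $\gamma\leq\frac12$, the right side stays below a negative constant as $R\to\infty$, while the intervals
shrink to $0$. So \eqref{1.7} fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} S. Becker and M. Yang, \emph{Lenses make many points: Pure point spectrum disproves Simon's
$L^2$ conjecture}, arXiv:2610.31637.

\bibitem{Bo} J. Bourgain, \emph{On random Schr\"odinger operators on $\bbZ^2$}, Discrete Contin. Dyn. Syst.
\textbf{8} (2002), 1--15.

\bibitem{CT} J.~M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle
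Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{CG} M. Combescure and J. Ginibre, \emph{Spectral and scattering theory for the Schr\"odinger operator
with strongly oscillating potentials}, Ann. Inst. H. Poincar\'e Sect. A \textbf{24} (1976), 17--30.

\bibitem{DHS} D. Damanik, D. Hundertmark, and B. Simon, \emph{Bound states and the Szeg\H{o} condition for
Jacobi matrices and Schr\"odinger operators}, J. Funct. Anal. \textbf{205} (2003), 357--379.

\bibitem{DR} D. Damanik and C. Remling, \emph{Schr\"odinger operators with many bound states}, Duke Math. J.
\textbf{136} (2007), 51--80.

\bibitem{De1} S.~A. Denisov, \emph{Absolutely continuous spectrum of multidimensional Schr\"odinger operator},
Int. Math. Res. Not. (2004), no.~74, 3963--3982.

\bibitem{De2} S.~A. Denisov, \emph{Spatial asymptotics of Green's function for elliptic operators and
applications: a.c.\ spectral type, wave operators for wave equation}, Trans. Amer. Math. Soc. \textbf{371}
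(2019), 8907--8970.

\bibitem{FS} R.~L. Frank and B. Simon, \emph{Critical Lieb-Thirring bounds in gaps and the generalized Nevai
conjecture for finite gap Jacobi matrices}, Duke Math. J. \textbf{157} (2011), 461--493.

\bibitem{GM} S. Gol\'enia and M.-A. Mandich, \emph{Limiting absorption principle for discrete Schr\"odinger
operators with a Wigner-von Neumann potential and a slowly decaying potential}, arXiv:2002.04909.

\bibitem{Ki} R. Killip, \emph{Perturbations of one-dimensional Schr\"odinger operators preserving the
absolutely continuous spectrum}, Int. Math. Res. Not. (2002), no.~38, 2029--2061.

\bibitem{KS} R. Killip and B. Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral
theory}, Ann. of Math. \textbf{158} (2003), 253--321.

\bibitem{LNS1} A. Laptev, S. Naboko, and O. Safronov, \emph{A Szeg\H{o} condition for a multidimensional
Schr\"odinger operator}, J. Funct. Anal. \textbf{219} (2005), 285--305.

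\bibitem{LNS2} A. Laptev, S. Naboko, and O. Safronov, \emph{Absolutely continuous spectrum of Schr\"odinger
operators with slowly decaying and oscillating potentials}, Comm. Math. Phys. \textbf{253} (2005), 611--631.

\bibitem{LT} E.~H. Lieb and W. Thirring, \emph{Inequalities for the moments of the eigenvalues of the
Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in Studies in Mathematical Physics,
Princeton University Press, 1976, pp.~269--303.

\bibitem{Nev} P. Nevai, \emph{Orthogonal polynomials defined by a recurrence relation}, Trans. Amer. Math. Soc.
\textbf{250} (1979), 369--384.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{Sa} O. Safronov, \emph{The rate of accumulation of negative eigenvalues to zero and the absolutely
continuous spectrum}, arXiv:2208.09039.

\bibitem{SZ} B. Simon and A. Zlato\v{s}, \emph{Sum rules and the Szeg\H{o} condition for orthogonal polynomials
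on the real line}, Comm. Math. Phys. \textbf{242} (2003), 393--423.

\bibitem{We} T. Weidl, \emph{On the Lieb-Thirring constants $L_{\gamma,1}$ for $\gamma\geq1/2$}, Comm. Math.
Phys. \textbf{178} (1996), 135--146.

\end{thebibliography}

\end{document}
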